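# Exact spacing statistics of weakly disordered one-dimensional Wigner lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-disorder limit of the distribution of nearest-neighbor spacings in the classical ground state of a chain with unscreened $1/r$ repulsion, with the thermodynamic limit allowed to be taken first. In a random potential of strength $J$ with spectral weight at a reciprocal lattice vector, the width is of order $[J/\ln(1/J)]^{2/3}$, not $J$. The rescaled spacing has the law of the velocity of the two-sided minimizer of the randomly forced Burgers equation. This law is not Gaussian: its tails lie between $e^{-Cr^3}$ and $e^{-cr^3}$. Its variance fixes the pinning energy. For potentials with no weight near the reciprocal lattice, and for random charges, we obtain explicit laws of width $J$. All results are proved from the particle Hamiltonian.

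## I. Introduction

Wigner observed that a dilute electron gas lowers its energy by freezing into a lattice [1]. Disorder distorts this lattice, and the most direct measure of the distortion is the distribution of distances between neighbors.

Akhanjee and Rudnick [2] studied this distribution for the classical one-dimensional lattice in a random potential (Model A) and with random charges (Model B). Their "viscosity approximation" takes the change in a spacing to be distributed, up to an undetermined factor, like the force on a charge in the undistorted lattice. For Model A it gives a Gaussian whose width is proportional to the strength of the potential. They left a rigorous treatment open.

On long scales the same system is described by the collective pinning theory of Fukuyama and Lee [3]. Maurey and Giamarchi [4] added the Coulomb force. By a scaling argument with an unknown coefficient, they found a pinning length of order $[J^{-1}\ln J^{-1}]^{2/3}$. The continuum phase model with local elasticity was related to the Burgers equation by Feigel'man [5] and by Gurarie and Chalker [6]. The minimizers of the Burgers problem were constructed by E, Khanin, Mazel and Sinai [7] (see also [8]). These works start from a continuum theory. To our knowledge, none derives that theory from the charges or determines the law of a single spacing.

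In this article we do both, and replace the viscosity approximation by limit theorems for each model. There are two obstacles. The energy is not convex, and a long chain contains arbitrarily strong rare fluctuations of the potential. Also, the stiffness grows logarithmically with wavelength, so the energy alone does not control individual spacings to the required accuracy. We handle the first with an exact summation by parts and the second with an estimate drawn from the balance of forces.

## II. The Distribution of Spacings at Weak Disorder

### A. The two models

Place $N$ charges on a ring of length $N$, at increasing positions $x_i$ with $x_{i+N}=x_i+N$. With the periodic Coulomb potential of Ref. [2],

$$
H=\frac12\sum_{i=1}^N\sum_{n=1}^{N-1}q_iq_{i+n}\,\phi(x_{i+n}-x_i)+J\sum_{i=1}^NV(x_i),\qquad \phi(x)=\frac{\pi/N}{\sin(\pi x/N)} . \tag{2.1}
$$

In **Model A**, $q_i=1$ and $V$ is a centered Gaussian field with

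$$
\mathbb E\,V(x)V(x')=\frac1N\sum_{k\in2\pi\mathbb Z/N}S(k)\,e^{\mathrm ik(x-x')} .
$$

The spectrum $S\ge0$ is even, piecewise continuous, continuous at the points $2\pi m$, and decays faster than any power. We also allow $V$ to be a centered sum of identical smooth, compactly supported profiles $f$ at Poisson points of fixed density $\nu$. In that case $S=\nu|\hat f|^2$.

In **Model B**, $V=0$ and $q_i=1+J\eta_i$. The $\eta_i$ are independent, identically distributed, bounded and centered, and their cyclic order is quenched.

The ground state is any measurably chosen global minimizer of $H$. We write $s_i=x_{i+1}-x_i=1+w_i$ and call $w_i$ the strain. The energy of the perfect lattice of unit charges is $H_0$, and $I$ denotes a uniformly random label. We set

$$
\langle y_i\rangle=\mathbb E\,N^{-1}\sum_i y_i,\qquad \|y\|=\langle y_i^2\rangle^{1/2}.
$$

We say that the *histogram* of $y_i$ converges to the law of $v$ if $\mathbb E|N^{-1}\sum_if(y_i)-\mathbb Ef(v)|\to0$ for every Lipschitz function $f$. This is a statement about a single large sample. Constants $c,C>0$ do not depend on $N$ or $J$.

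### B. Potentials that pin the lattice

Suppose that $S(2\pi m)>0$ for some $m\ne0$. Define the length $\ell$ as the large root of

$$
J\ell^{3/2}=K,\quad K=2\ln\ell,\qquad\text{so that}\quad \frac1\ell\sim\Big[\frac{3J}{4\ln(1/J)}\Big]^{2/3}. \tag{2.2}
$$

Let $W(t,y)$ be the centered Gaussian field, of period one in $y$, that is a two-sided Brownian motion in $t$ with

$$
\mathbb E\,dW(t,y)\,dW(t,y')=R(y-y')\,dt,\qquad R(y)=\sum_mS(2\pi m)e^{2\pi\mathrm imy}.
$$

The action of a path $\gamma$ is $\int[\frac12\dot\gamma^2dt+W(dt,\gamma)]$. For $\gamma\in H^1$ it is defined by parts:

$$
A_{a,b}(\gamma)=\big[W(t,\gamma(t))\big]_a^b+\int_a^b\Big[\tfrac12\dot\gamma^2-\dot\gamma\,W_y(t,\gamma)\Big]dt . \tag{2.3}
$$

A *two-sided minimizer* minimizes the action on every bounded interval, among paths with the same endpoints modulo one. It is the trajectory that is never absorbed by a shock in the zero-mean inviscid Burgers flow driven by $\partial_t\partial_yW$ [7].

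Almost surely such paths exist, and they all have the same continuous velocity $\dot\theta_*$. Both facts are proved below in the form we need. Put $v=\dot\theta_*(0)$.

**Theorem 1.** *In Model A, let $S(2\pi m)>0$ for some $m\neq0$, and let $J\to0$ with $N/\ell\to\infty$. Then:*

*(a) The histogram of $\ell w_i$ converges to the law of $v$.*

*(b) The process $t\mapsto x_{I+\lfloor\ell t\rfloor}-x_I-\lfloor\ell t\rfloor$ converges in law to $\theta_*(t)-\theta_*(0)$.*

*(c) The ground-state energy satisfies*

$$
\frac{\mathbb E(H-H_0)}N=-\big(3\,\mathbb Ev^2+o(1)\big)\frac{\ln\ell}{\ell^2}.
$$

*(d) The law of $v$ is symmetric, and $e^{-Cr^3}\le \mathbb P(|v|>r)\le e^{-cr^3}$ for large $r$.*

The disorder enters the limit only through the numbers $S(2\pi m)$. If only the first harmonic is present, Brownian scaling gives $v=S(2\pi)^{1/3}v_1$ in law, where $v_1$ has no parameters. A cubic exponent as in (d) was found for the Eulerian Burgers velocity by instanton methods [9].

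### C. Smooth potentials and random charges

The plasma frequencies of the clean chain are proportional to $D(k)^{1/2}$, where

$$
D(k)=4\sum_{n\ge1}\frac{1-\cos nk}{n^3}.
$$

**Theorem 2.** *Let $J\to0$ and $N\to\infty$ in any manner.*

*(a) In Gaussian Model A, suppose that $S$ vanishes within a fixed distance of every $2\pi m\ne0$. Then the histogram of $w_i/J$ converges to a centered Gaussian of variance*

$$
\sigma^2=\int_{-\infty}^\infty\frac{dk}{2\pi}\,\frac{4k^2\sin^2(k/2)}{D(k)^2}\,S(k). \tag{2.4}
$$

*(b) In Model B, the histogram of $w_i/J$ converges to the law of $\sum_{n\in\mathbb Z}a_n\eta_n$, where*

$$
a_n=\frac1\pi\int_0^\pi\cos\big[(n-\tfrac12)k\big]\,\sin\frac k2\;\frac{D'(k)}{D(k)}\,dk . \tag{2.5}
$$

Consider a flat spectrum cut off at $|k|=\Lambda\notin2\pi\mathbb Z$. For $\Lambda<2\pi$, the range used in the analytic calculation of Ref. [2], the Gaussian shape is correct and (2.4) supplies the width. For $\Lambda>2\pi$, which includes any spectrum that is white on the scale of the lattice, both the shape and the power of $J$ change.

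In Model B the viscosity approximation weights the charges by $\operatorname{sgn}(n)/n^2$. The correct weights are the $a_n$.

## III. The Elastic Energy and the Balance of Forces

Let $\bar w_{i,n}=(x_{i+n}-x_i-n)/n$ be the mean strain in a window of $n$ gaps, and put

$$
b_{i,n}=\phi(n+n\bar w_{i,n})-\phi(n)-\phi'(n)\,n\bar w_{i,n}\ge0 .
$$

Since $\sum_i\bar w_{i,n}=0$ and $\phi(N-x)=\phi(x)$, the Coulomb energy of unit charges is $H_0+\mathcal E$, where

$$
\mathcal E=\sum_i{\sum_{n\le N/2}}'b_{i,n}.
$$

The prime gives $n=N/2$ half weight. We write $U=\mathbb E\,\mathcal E/N$.

The Laurent series of the cosecant has positive coefficients. Hence $\phi''\ge2/x^3$ on $(0,N)$, and $\phi''\le2/x^3+CN^{-3}$ on $(0,3N/4]$. The first inequality gives

$$
\mathcal E\ge\sum_{n<N/2}\frac1n\sum_ig(\bar w_{i,n}),\qquad g(w)=\frac1{1+w}-1+w=\frac{w^2}{1+w}. \tag{3.1}
$$

If $x_i=i+u_i$ and all $|w_i|\le\delta\le\frac12$, the second gives

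$$
\mathcal E\le(1+C\delta)\sum_{n\le N/2}\frac1n\sum_i\bar w_{i,n}^2+\frac C{N^2}\sum_iu_i^2 . \tag{3.2}
$$

A few spacings may be far from one. We therefore also use the strain $\hat w$ clipped to $[-\kappa,\kappa]$, with $0<\kappa\le\frac12$. It satisfies

$$
\hat w^2\le(1+\kappa)g(w),\qquad |w-\hat w|\le2g(w)/\kappa . \tag{3.3}
$$

The first lemma shows that the charges cannot crowd into the places where a random field is large.

**Lemma 1.** *In the ground state of Model A, $U\le CJ$. Let $F$ be a continuous random function on the ring with translation-invariant law, possibly dependent on $V$. Then $G_i=\sup_{|y|\le2}|F(x_i+y)|$ obeys*

$$
\langle G_i^p\rangle\le C\Big(\mathbb E\sup_{[0,5]}|F|^{2p}\Big)^{1/2}.
$$

*Proof.* Let $n_j$ be the number of charges in $[j,j+1)$. The gaps between them contribute at least $(n_j-1)_+^2$ to $\sum_i1/s_i$, and $\sum_i 1/s_i=N+\sum_i g(w_i)\le N+\mathcal E$. Thus $\sum_jn_j^2\le4N+2\mathcal E$.

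The Cauchy–Schwarz inequality now gives the bound on $\langle G_i^p\rangle$ with $C=(4+2U)^{1/2}$. Comparison with the perfect lattice gives $U\le J\langle|V(x_i)|\rangle\le CJ(4+2U)^{1/2}$, and so $U\le CJ$. ∎

The second lemma shows that the strain varies slowly.

**Lemma 2.** *In the ground state of Model A, for every $n\geq1$,*

$$
\big[(1+\kappa)\langle g(\bar w_{i,n})\rangle\big]^{1/2}\ge\|\hat w\|-CnJ . \tag{3.4}
$$

*Proof.* The force on charge $i$ vanishes, so $\sum_{n=1}^{N-1}\phi'(x_{i+n}-x_i)=JV'(x_i)$. Subtracting this from the same equation for $i+1$ gives

$$
\sum_{n=1}^{N-1}c_{i,i+n}(w_{i+n}-w_i)=J[V'(x_{i+1})-V'(x_i)].
$$

Here $c_{i,i+n}>0$ is the mean of $\phi''$ between $x_{i+n}-x_i$ and $x_{i+n+1}-x_{i+1}$, and it is symmetric in its two labels. Multiply by $-\hat w_i$ and sum:

$$
\frac12\sum_{i,n}c_{i,i+n}(w_{i+n}-w_i)(\hat w_{i+n}-\hat w_i)=J\sum_iV'(x_{i+1})(\hat w_{i+1}-\hat w_i).
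$$

Every term on the left is nonnegative. The nearest-neighbor terms add up to

$$
\sum_i[\phi'(s_{i+1})-\phi'(s_i)](\hat w_{i+1}-\hat w_i)\ge c\sum_i(\hat w_{i+1}-\hat w_i)^2,
$$

because $\phi''\ge c$ on $[\frac12,\frac32]$. Cauchy–Schwarz and Lemma 1 give $\langle(\hat w_{i+1}-\hat w_i)^2\rangle\le CJ^2$.

Now let $d_i=\sum_{j=i}^{i+n-2}|\hat w_{j+1}-\hat w_j|$, so that $\|d\|\le CnJ$. If $d_i<|\hat w_i|$, all strains in the window have one sign and modulus at least $|\hat w_i|-d_i$. In every case, therefore, $\min(|\bar w_{i,n}|,\kappa)\ge|\hat w_i|-d_i$. Apply (3.3) to $\bar w_{i,n}$ and use the triangle inequality. ∎

## IV. The Pinned Ground State

We now prove Theorem 1, taking $\kappa=1/K$. The plan is to match a trial configuration against a lower bound for the chain seen from a random origin. This follows the spirit of Mather's minimizing measures [10] and of the method of Sandier and Serfaty [11].

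Let $F_T$ be the minimum of $A_{0,T}$ with free endpoints. Appendix A shows that $e_*=\lim_{T\to\infty}\mathbb EF_T/T$ exists. We compare it with

$$
\mathcal H=\frac{\ell^2}{K}\,\frac{\mathbb E(H-H_0)}N .
$$

The perfect lattice shows that $\mathcal H\le0$.

### A. Summation by parts

Put $\rho=e^{-1/\ell}$ and define the filtered potential

$$
Y(x)=\ell^{-1/2}\sum_{n\ge0}\rho^nV(x-n).
$$

Then $\ell^{-1/2}V(x)=Y(x)-\rho Y(x-1)$. Since $x_{i+1}-1=x_i+w_i$, every configuration obeys

$$
\ell^{-1/2}\sum_iV(x_i)=\sum_i\Big\{(1-\rho)Y(x_i)-\rho\,[Y(x_i+w_i)-Y(x_i)]\Big\}. \tag{4.1}
$$

Appendix B establishes two properties of $Y$.

- The suprema of $|Y|$, $|Y'|$ and $|Y''|$ on unit intervals have bounded moments of every order.
- The field $Y(j+y)$, interpolated linearly in $t=j/\ell$, converges in law, locally uniformly with its $y$ derivatives. The limit is the centered Gaussian field $\mathcal Y(t,y)$ with covariance $\frac12e^{-|t-t'|}R(y-y')$.

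Thus $\mathcal Y$ is a stationary Ornstein–Uhlenbeck process, $d\mathcal Y=-\mathcal Y\,dt+dW$. In terms of it, (2.3) reads

$$
A_{a,b}(\gamma)=\big[\mathcal Y(t,\gamma)\big]_a^b+\int_a^b\Big[\tfrac12\dot\gamma^2+\mathcal Y(t,\gamma)-\dot\gamma\,\mathcal Y_y(t,\gamma)\Big]dt. \tag{4.2}
$$

Let $\lambda=\ell\|\hat w\|$, and let $G_i$ be as in Lemma 1 with $F=|Y|+|Y'|+|Y''|$. The remainder $r_i=Y(x_i+w_i)-Y(x_i)-\hat w_iY'(x_i)$ satisfies

$$
|r_i|\le(G_i+G_{i+1})\,(|\hat w_i|/\kappa)^{3/2}.
$$

For $|w_i|\le\kappa$ this follows from Taylor's formula. Otherwise, bound the three terms separately and use $x_i+w_i=x_{i+1}-1$.

Hölder's inequality gives $\ell\langle|r_i|\rangle\le C\ell^{-1/2}K^{3/2}\lambda^{3/2}$. Since $J\ell^{1/2}=K/\ell$, (4.1) becomes

$$
\mathcal H=\frac{\ell^2}KU+\ell(1-\rho)\langle Y(x_i)\rangle-\rho\,\langle\ell\hat w_iY'(x_i)\rangle+o(1)\,\lambda^{3/2}. \tag{4.3}
$$

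For $n\le\ell^{1/4}$ we have $nJ=o(1/\ell)$. The sum of $1/n$ over this range is at least $K/8$, so Lemma 2 gives

$$
\frac{\ell^2}K\sum_{n\le\ell^{1/4}}\frac{\langle g(\bar w_{i,n})\rangle}n\ge\frac{(\lambda-o(1))_+^2}{8(1+\kappa)}. \tag{4.4}
$$

By (3.1), the left side is at most $\ell^2U/K$. By (4.3) and $\mathcal H\le0$, this in turn is at most $C+C\lambda+o(1)\lambda^{3/2}$. Hence

$$
\lambda\le C,\qquad U\le CK/\ell^2,\qquad \ell\,\langle|w_i-\hat w_i|\rangle\le CK^2/\ell\to0 . \tag{4.5}
$$

### B. A trial configuration

Fix $\delta>0$. Appendix A provides a time $T$ and a finite set $\Gamma$ of smooth paths on $[0,T]$, vanishing at both ends, with

$$
\mathbb E\min_{\gamma\in\Gamma}A_{0,T}(\gamma)\le T(e_*+\delta). \tag{4.6}
$$

Divide the labels into blocks of $L=\lfloor T\ell\rfloor$. Leave the remaining fraction, at most $L/N\to0$, undisplaced. In the block starting at $a$, put $x_{a+j}=a+j+\gamma(Tj/L)$, where $\gamma\in\Gamma$ minimizes

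$$
\frac12\int_0^T\dot\gamma^2dt+\ell^{-1/2}\sum_{j=0}^{L-1}V\big(a+j+\gamma(Tj/L)\big). \tag{4.7}
$$

Sum by parts within the block, as in (4.1), and compare with (4.2). The finitely many quantities (4.7) converge jointly in law to $A_{0,T}(\gamma)$, and their second moments are bounded. The expected minimum therefore converges.

This configuration has $|u_i|\le C$ and $|w_i|\le C/\ell$. In (3.2), use Jensen's inequality for $n\le\ell$ and $|\bar w_{i,n}|\le C/n$ for $n>\ell$. The result is

$$
\mathcal E\le(1+o(1))\frac K2\sum_iw_i^2+\frac{CN}{\ell^2}.
$$

Each block thus contributes at most $K/\ell$ times (4.7), up to $o(K/\ell)$. Since $\delta$ was arbitrary,

$$
\limsup\mathcal H\le e_* . \tag{4.8}
$$

### C. The ground state seen from a typical charge

Let $X=x_I+\xi s_I$, with $\xi$ independent and uniform on $[0,1]$. Given the disorder, the law of $X$ is within total variation distance $(2N)^{-1}\sum_i|w_i|$ of the uniform law on the ring. The mean of this distance tends to zero.

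At $t=j/\ell$, and by linear interpolation in between, define

$$
\theta_\ell(t)=x_{I+j}-X-j,\qquad \mathcal Y_\ell(t,y)=Y(X+j+y).
$$

Then $Y(x_{I+j})=\mathcal Y_\ell(t,\theta_\ell(t))$. Because $X$ is asymptotically uniform and independent of $V$, the field $\mathcal Y_\ell$ converges in law to $\mathcal Y$.

Let $v_\ell(t)=\ell\hat w_{I+\lfloor\ell t\rfloor}$. By (4.5), $\mathbb Ev_\ell(t)^2=\lambda^2$ is bounded and $\mathbb E|\dot\theta_\ell(t)-v_\ell(t)|\to0$. The paths $\theta_\ell$ are therefore tight.

Pass to a subsequence along which $\lambda\to\lambda_*$ and $(\theta_\ell,\mathcal Y_\ell)\to(\theta,\mathcal Y)$. By Skorokhod's representation we may take the latter convergence to be almost sure. Then $v_\ell\to\dot\theta$ weakly in $L^2(\Omega\times[-T,T])$ for every $T$, where $\Omega$ is the probability space. In particular,

$$
\beta:=\mathbb E\int_0^1\dot\theta^2dt\le\lambda_*^2 .
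$$

The label $I+j$ is uniform for each $j$. Hence the law of the recentered pair

$$
\big(\theta(s+\cdot)-\theta(s),\ \mathcal Y(s+\cdot,\theta(s)+\cdot)\big)
$$

does not depend on $s$. The boundary terms in (4.2) cancel on average, and $\mathbb EA_{0,T}(\theta)=\alpha T$ for a constant $\alpha$. Since $A_{0,T}(\theta)\ge F_T$, we have $\alpha\ge e_*$.

### D. The lower bound

By Lemma 1, $Y(x_{I+\lfloor\ell t\rfloor})$ and $Y'(x_{I+\lfloor\ell t\rfloor})$ are bounded in $L^4$. They therefore converge strongly in $L^2(\Omega\times[0,1])$ to $\mathcal Y(t,\theta)$ and $\mathcal Y_y(t,\theta)$. Pairing with the weakly convergent $v_\ell$, we find that the two middle terms of (4.3) tend to

$$
\mathbb E\int_0^1\big[\mathcal Y(t,\theta)-\dot\theta\,\mathcal Y_y(t,\theta)\big]dt=\alpha-\frac\beta2 .
$$

In the elastic term, (4.4) contributes $\lambda_*^2/8$. For the longer windows $\ell^{1/4}<n\le\ell/K$, fix $h>0$ and put $L=n\lfloor h\ell/n\rfloor$. Convexity of $g$ gives $\langle g(\bar w_{i,n})\rangle\ge\langle g(\bar w_{i,L})\rangle$. Also $L/\ell\to h$ uniformly in $n$. By Fatou's lemma,

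$$
\liminf\ \min_{n\le\ell/K}\ \ell^2\langle g(\bar w_{i,n})\rangle\ge\mathbb E\Big[\frac{\theta(h)-\theta(0)}h\Big]^2 .
$$

By stationarity of the increments, the right side tends to $\beta$ as $h\to0$. The sum of $1/n$ over these windows is $(\frac38+o(1))K$. Collecting terms,

$$
e_*\ge\limsup\mathcal H\ge\liminf\mathcal H\ge\frac{\lambda_*^2}8+\frac{3\beta}8+\alpha-\frac\beta2=\alpha+\frac{\lambda_*^2-\beta}8 .
$$

We already know that $\alpha\ge e_*$ and $\lambda_*^2\ge\beta$. Consequently

$$
\mathcal H\to e_*,\qquad\alpha=e_*,\qquad\lambda_*^2=\beta . \tag{4.9}
$$

The last equality upgrades the weak convergence $v_\ell\to\dot\theta$ to strong convergence in $L^2$. Individual spacings therefore follow the coarse-grained strain.

### E. Identification of the limit

Let $\Xi_{a,b}\ge0$ be the amount by which $A_{a,b}(\theta)$ exceeds the minimum with the same endpoints modulo one. It is a function of the recentered pair, so its mean depends only on $b-a$.

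Replace $\theta$ by a minimizer on each of $n$ consecutive intervals of length $T$. The resulting path has action at least $F_{nT}$, so

$$
\mathbb E\,\Xi_{0,T}\le\alpha T-\frac1n\mathbb EF_{nT}\xrightarrow[n\to\infty]{}(\alpha-e_*)T=0 .
$$

Thus $\theta$ is almost surely a two-sided minimizer, which in particular proves existence.

By the uniqueness proved in Appendix A, $\dot\theta=\dot\theta_*$ is a function of the increments of $W$ that commutes with time shifts. It is therefore stationary and mixing, and its law does not depend on the subsequence. This proves (b).

For Lipschitz $f$, the average over the ring is the mean over $I$ of the average over a block starting at $I$. Strong convergence and (4.5) give

$$
\limsup\mathbb E\Big|\frac1N\sum_if(\ell w_i)-\mathbb Ef(v)\Big|\le\mathbb E\Big|\frac1T\int_0^Tf(\dot\theta_*)\,dt-\mathbb Ef(v)\Big| .
$$

The right side vanishes as $T\to\infty$ by the ergodic theorem. This proves (a).

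For (c), multiply the kinetic term of the action by $\mu>0$. Brownian scaling changes $e_*$ into $\mu^{-1/3}e_*$. Using $\theta_*$ as a trial path gives

$$
\mu^{-1/3}e_*\le e_*+\tfrac12(\mu-1)\,\mathbb Ev^2 ,
$$

with equality at $\mu=1$. The derivatives must agree there, so $e_*=-\frac32\mathbb Ev^2$. With (4.9) this proves (c). Part (d) is proved in Appendix A. ∎

## V. The Regime of Linear Response

We turn to Theorem 2, now with $\kappa=\frac12$. Let $\Delta$ be the mean energy per charge, measured from the configuration $x_i=i$ in the same sample. Then $\Delta\le0$. We first show that in both cases

$$
\Delta=(1+O(J))\,U-J\langle\hat w_iZ_i\rangle+O\big(JU^{3/4}+J^{1/2}U\big)+o(J^2), \tag{5.1}
$$

where $Z_i$ is a random stress with bounded fourth moment.

### A. Smooth potentials

The $k=0$ mode of $V$ is a constant of mean zero and may be dropped. The remainder can be written $\int_{x-1}^xZ$, where $Z$ is a stationary Gaussian field with spectrum $k^2S(k)/[4\sin^2(k/2)]$. By hypothesis this spectrum is bounded and decays rapidly. Telescoping gives

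$$
\sum_iV(x_i)=-\sum_i\int_{x_i}^{x_i+w_i}Z .
$$

Put $Z_i=Z(x_i)$, and take $F=|Z|+|Z'|$ in Lemma 1. The $i$th integral differs from $\hat w_iZ_i$ by at most

$$
CG_i|\hat w_i|^{3/2}+\mathbf 1_{w_i>1/2}\int_{x_i}^{x_{i+1}}|Z| .
$$

The gaps with $w_i>\frac12$ are disjoint and have total length at most $9\mathcal E$. Hölder's inequality bounds the mean of each term by $CU^{3/4}$, which proves (5.1).

As $N\to\infty$, $Z$ converges locally to the Gaussian process on the line with the same spectrum. Call its law $P$. We claim that $Z(x_I+\cdot)$ has the same limit.

Since $U\to0$, any subsequential limit $P'$ is invariant under integer shifts. The point $X$ of Sec. IV C is asymptotically uniform, so the average of the translates of $P'$ by $\xi\in[0,1]$ is $P$. But $P$ has a spectral density and is therefore ergodic under integer shifts. Almost every translate of $P'$ must then equal $P$, so $P'=P$.

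We write $\zeta_j$ for the limiting process at the integers.

### B. Random charges

The energy measured from $x_i=i$ is exactly $\sum_i\sum'_nq_iq_{i+n}b_{i,n}-J\sum_aw_aZ_a$, where

$$
Z_a=-{\sum_{n\le N/2}}'\phi'(n)\sum_{i=a-n+1}^a(\eta_i+\eta_{i+n}+J\eta_i\eta_{i+n}).
$$

The inner sum has $n$ independent, bounded, centered terms, and $|\phi'(n)|\le C/n^2$. By Hoeffding's inequality and the summability of $n^{-3/2}$, the $Z_a$ are uniformly sub-Gaussian. They converge in law to

$$
\zeta_a=\sum_{n\ge1}n^{-2}\sum_{j=a-n+1}^{a+n}\eta_j . \tag{5.2}
$$

It remains to control $t_a=|w_a-\hat w_a|$. A window of $n\le s_a/2$ gaps containing gap $a$ has mean spacing $\bar s\ge2$, and hence $g\ge\bar s/4$. Equation (3.1) then gives

$$
\mathcal E\ge\tfrac14\sum_{s_a\ge2}s_a\ln(s_a/2).
$$

Together with (3.3), this yields $\langle t_a+t_a\ln(1+t_a)\rangle\le CU$. By Young's inequality,

$$
t|Z|\le J^{-1/2}t+t\ln(1+t)+e^{|Z|}\mathbf 1_{|Z|>J^{-1/2}} .
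$$

The last term has mean at most $Ce^{-J^{-1/2}}$. This proves (5.1).

### C. Completing the square

From (5.1), $\Delta\le0$ and $\|\hat w\|^2\le\frac32U$, we obtain $U=O(J^2)$. The error terms in (5.1) are then $o(J^2)$, and $\langle|w_i-\hat w_i|\rangle=o(J)$.

Along a subsequence, $(\hat w_{I+j}/J,Z_{I+j})_j$ converges in law to a stationary sequence $(\omega_j,\zeta_j)$. Let $\bar\omega_n$ be the mean of $n$ consecutive $\omega_j$. Fatou's lemma and uniform integrability give

$$
\liminf\frac\Delta{J^2}\ge Q(\omega):=\sum_{n\ge1}\frac{\mathbb E\,\bar\omega_n^2}n-\mathbb E\,\omega_0\zeta_0 .
$$

The first term equals $\frac12\int M\,d\mu_\omega$, where $\mu_\omega$ is the spectral measure of $\omega$ and

$$
M(k)=\frac{D(k)}{4\sin^2(k/2)}\ge2 .
$$

Let $\omega^*$ be obtained from $\zeta$ by the Fourier multiplier $1/M$. Completing the square gives

$$
Q(\omega)\ge Q(\omega^*)+\mathbb E(\omega_0-\omega_0^*)^2 . \tag{5.3}
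$$

For an upper bound, take $u_i=J\sum_{|j|\le L}c_j\tilde Z_{i+j}$. Here $\tilde Z$ is the stress on the perfect lattice, clipped at $\pm J^{-1/2}$. Equation (3.2) and the exact expressions above give $\limsup\Delta/J^2\le Q(\omega^c)$, where

$$
\omega^c_i=\sum_jc_j(\zeta_{i+j+1}-\zeta_{i+j}).
$$

The corresponding multipliers are all the trigonometric polynomials with real coefficients that vanish at $k=0$. The measure $M\,d\mu_\zeta$ is finite, since its density grows at most like $|\ln|k||^3$, and it has no atoms. These multipliers therefore approximate $1/M$ in $L^2(M\,d\mu_\zeta)$.

Hence $\limsup\Delta/J^2\le Q(\omega^*)$, and (5.3) forces $\omega=\omega^*$. This sequence is ergodic, so the histogram converges as in Sec. IV E.

In Model A, $\omega_0^*$ is Gaussian with variance (2.4). In Model B, (5.2) has the multiplier $e^{\mathrm ik/2}D'(k)/[4\sin(k/2)]$. Dividing by $M$ gives $e^{\mathrm ik/2}\sin(k/2)D'/D$, whose Fourier coefficients are (2.5). ∎

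## VI. The Range of Positional Order

Theorem 1 also identifies the scale on which the lattice loses its phase. Let $m\neq0$ and $S(2\pi m)>0$. By part (b),

$$
\big\langle e^{2\pi\mathrm im(x_{j+\lfloor\ell t\rfloor}-x_j)}\big\rangle\to C_m(t)=\mathbb E\,e^{2\pi\mathrm im[\theta_*(t)-\theta_*(0)]}.
$$

Appendix A shows that $e^{2\pi\mathrm im\theta_*(t)}$ is itself a function of the increments of $W$. Its mean vanishes, because the law of $W$ is invariant under translations in $y$. Mixing then gives $C_m(t)\to0$ as $t\to\infty$.

Averaging over blocks and applying Jensen's inequality,

$$
\limsup\mathbb E\Big|\frac1N\sum_je^{2\pi\mathrm imx_j}\Big|^2\le\frac1{T^2}\int_0^T\!\!\int_0^TC_m(t-t')\,dt\,dt'\xrightarrow[T\to\infty]{}0 .
$$

In chains much longer than $\ell$, weakening the disorder therefore does not restore the Bragg peak. This statement does not apply to chains shorter than $\ell$.

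## VII. Conclusion and Experimental Prospects

The spacing distribution depends on whether the disorder has weight at a reciprocal lattice vector. If it does, the distribution is set by collective pinning, and its width exceeds that of the viscosity approximation by a factor of order $J^{-1/3}[\ln(1/J)]^{-2/3}$. Smooth substrates and random charges give the linear laws (2.4) and (2.5).

The theorems concern global minima of the classical energy, and they give no rate of convergence. We expect the corrections in Theorem 1 to decay only logarithmically. The law of $v$ is characterized by a variational problem, not by a closed formula. We have not treated spectra that jump at a reciprocal lattice vector, or that vanish at all such vectors without vanishing nearby.

A probe that images individual charges in a chain longer than $\ell$ could test two predictions. The width of the histogram should scale as in (2.2). Its rescaled shape should be the same for all weak substrates dominated by the first harmonic.

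## Appendix A: The continuum minimization problem

**Basic bounds.** On an interval $[a,b]$ of length $\tau$, let $B$ be the supremum of $|W(t,y)-W(a,y)|$ and of the moduli of its first two $y$ derivatives. By (2.3),

$$
\Big|A_{a,b}(\gamma)-\tfrac12\int\dot\gamma^2\Big|\le B\Big(1+\int|\dot\gamma|\Big).
$$

Hence $A_{a,b}\ge\frac14\int\dot\gamma^2-B-B^2\tau$, and minimizers exist by the direct method.

Let $h_{a,b}(y,z)$ be the minimal action between two points of the circle. A straight path shows that $h_{a,b}\le1/(2\tau)+2B$. Every minimizer therefore obeys

$$
\int\dot\gamma^2\le2/\tau+12B+4B^2\tau. \tag{A1}
$$

Call the interval *quiet* if $B\le1/\tau$. On a quiet interval, $|h_{a,b}|\le3/\tau$ and every minimizer has $\int|\dot\gamma|\le5$.

On $[0,\tau]$ the Euler–Lagrange equation reads

$$
\dot\gamma(t)=\dot\gamma(0)+W_y(t,\gamma(t))-\int_0^tW_{yy}(s,\gamma)\,\dot\gamma\,ds . \tag{A2}
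$$

In particular the velocity is continuous.

**Energy density and proof of (4.6).** The function $\mathbb EF_T$ is finite, nonpositive and superadditive. Thus $e_*$ exists and equals $\sup_T\mathbb EF_T/T$.

Take $k$ intervals of length $T_0$, each preceded by a unit interval, and add a final interval of length $k$. The total time is $T=k(T_0+2)$. Build a path that starts at zero as follows.

- On each interval of length $T_0$, follow a free minimizer, shifted by an integer.
- Across each unit interval, move linearly by at most one.
- On the final interval, return linearly to zero.

The net displacements of the free minimizers are independent and have finite variance by (A1). They can be taken symmetric, using the reflection $y\to-y$ and a fair coin to break ties. The last segment therefore has mean kinetic action at most $C(T_0)+k$.

Each linear segment is independent of the noise on its own interval, so its potential term has mean zero. The total mean action is at most $kT_0e_*+\frac32k+C(T_0)$. Divided by $T$, this approaches $e_*$ if we take $T_0$ and then $k$ large.

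The action is continuous on the separable space $H_0^1[0,T]$. Monotone convergence along a countable dense family of smooth paths gives the finite set in (4.6).

**Uniqueness.** The use of quiet intervals is taken from Ref. [7]. We include the argument so that no further hypothesis on $R$ is needed.

Each fixed interval is quiet with positive probability. Almost surely, then, there are arbitrarily long quiet intervals in both the past and the future of $[-T,T]$.

Suppose $[a,b]\subset[t_0,-T]$ is quiet and has length $\tau$. Then $h_{t_0,-T}(z,y)$ lies within $3/\tau$ of

$$
\min_ph_{t_0,a}(z,p)+\min_ph_{b,-T}(p,y).
$$

It follows that $h_{t_0,-T}(z,y)-h_{t_0,-T}(z,0)$ converges uniformly as $t_0\to-\infty$. The limit $\psi_-(y)$ is independent of $z$ and depends only on the increments before $-T$. Define $\psi_+$ in the same way from the increments after $T$.

On $[-T,T]$, every two-sided minimizer minimizes

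$$
\Phi(\gamma)=\psi_-(\gamma(-T))+A_{-T,T}(\gamma)+\psi_+(\gamma(T)).
$$

Choose $m\ge1$ with $S(2\pi m)>0$, and let $f(y)$ be $\cos2\pi my$ or $\sin2\pi my$. Let $\chi$ be continuous and supported in $[-T,T]$. Adding $\varepsilon f(y)\int_0^t\chi$ to $W$ adds $\varepsilon\int\chi f(\gamma)\,dt$ to $\Phi$.

The minimum of $\Phi$ is concave in $\varepsilon$, and hence differentiable at almost every $\varepsilon$. By the Cameron–Martin theorem, the shifted laws of $W$ are equivalent to the original one. By Fubini's theorem, differentiability then holds almost surely at $\varepsilon=0$. At such a point all minimizers share the value of $\int\chi f(\gamma)\,dt$.

Taking a countable dense set of $\chi$, and all integers $T$, shows that all two-sided minimizers share the function $e^{2\pi\mathrm im\gamma(t)}$. They therefore share $\dot\gamma$.

**Tails.** Symmetry of $v$ follows from the reflection $y\to-y$.

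If $[0,\tau]$ is quiet, the mean speed is at most $5/\tau$, and (A2) gives $|\dot\theta_*(t)-v|\le6/\tau$. Thus $|v|\le11/\tau$. By Brownian scaling and Fernique's theorem, the interval fails to be quiet with probability at most $Ce^{-c/\tau^3}$. This is the upper bound in (d).

For the lower bound, let $\tau\le1$ and

$$
\varphi(s,y)=\cos2\pi m(y-s)-\cos2\pi my .
$$

Consider the event that $\tau W(\tau s,\cdot)$ stays within distance one of $\varphi(s,\cdot)$ in $C^2$ for $0\le s\le1$. In law, $\tau W(\tau s,\cdot)=\tau^{3/2}W(s,\cdot)$. The Cameron–Martin inequality therefore gives this event probability at least $ce^{-C/\tau^3}$.

On the event, $\tau B\le C_1$. With $d=\int_0^\tau|\dot\theta_*|$, Eq. (A2) gives

$$
\big|\tau\dot\theta_*(\tau s)-\tau v-\varphi_y(s,\theta_*(0))\big|\le1+2C_1d .
$$

As a function of $s$, $\varphi_y$ has $L^1[0,1]$ distance $4m\ge4$ from the constants. Integrating over $s$ gives $d\ge d_0=3/(1+2C_1)$.

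Set $r=d_0/(2\tau)$. On the event, $\tau^{-1}\int_0^\tau(|\dot\theta_*|-r)_+\,dt\ge r$. Stationarity yields $\mathbb E(|v|-r)_+\ge cr\,e^{-Cr^3}$. Finally,

$$
\mathbb P(|v|>r)\ge\frac{[\mathbb E(|v|-r)_+]^2}{\mathbb Ev^2},
$$

which completes (d).

## Appendix B: The filtered potential

The covariance of $Y$ is

$$
\mathbb E\,Y(x)Y(0)=\frac1{N\ell}\sum_k\frac{S(k)e^{\mathrm ikx}}{|1-\rho e^{-\mathrm ik}|^2}.
$$

Write $k=2\pi m+p/\ell$ with $|p|\le\pi\ell$. The variable $p$ runs over a grid of mesh $2\pi\ell/N\to0$. The quantity $\ell^2|1-\rho e^{-\mathrm ik}|^2$ tends to $1+p^2$ and is at least $c(1+p^2)$. For $x=j+y$ with $j/\ell\to t$, dominated convergence gives the limit

$$
R(y)\int\frac{dp}{2\pi}\frac{e^{\mathrm ipt}}{1+p^2}=\frac12e^{-|t|}R(y).
$$

The same bound shows that each derivative of $Y$ has bounded variance. Its increment over $j$ sites has variance at most $C|j|/\ell$. For Gaussian $V$, Sobolev's inequality and Kolmogorov's criterion now give the moment bounds and the convergence used in Sec. IV A.

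For Poisson impurities, $Y$ and its derivatives are compensated Poisson integrals whose kernels are bounded by $C\ell^{-1/2}$. The cumulant of order $n\geq3$ of any fixed linear combination of their values is therefore at most $(C\ell^{-1/2})^{n-2}$ times its variance. These cumulants vanish in the limit, so the limit is Gaussian. For an increment over $|t|\ge1/\ell$ they are at most $C_n|t|^{n/2}$, so the same moment and tightness estimates hold.
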